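\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Dimensional reduction to all orders in $1/N$ for a random field O($N$) spin model with second-rank random anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground state of a $d$-dimensional O($N$) spin model with a random field of strength $\Delta>0$ and a second-rank random anisotropy of strength $g\ge0$, at large but finite $N$. Two spatial directions are continuous, and the others form a lattice of at most $N^\kappa$ sites, where $\kappa>0$ is small. We prove that the ground state is unique with overwhelming probability. We then prove that its restriction to a $(d-2)$-dimensional slice has the Gibbs distribution of the pure O($N$) model at temperature $(\Delta+2g)/4\pi$, up to an error $\exp(-N^\kappa/10)$. The averaged susceptibility, avalanches included, equals that of the pure model with the same accuracy. These statements hold for all such $\Delta$ and $g$, including critical values. Dimensional reduction therefore holds for every coefficient of the $1/N$ expansion of the true ground state. The proof uses neither replicas nor convexity of the energy.
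\end{abstract}
\maketitle

\section{Introduction}

A ferromagnet of $N$-component spins in a random field is a basic example of a system whose critical behavior is governed by disorder.\cite{IM} Perturbation theory\cite{AIM} and the supersymmetry argument of Parisi and Sourlas\cite{PS} predict dimensional reduction: the system in $d$ dimensions should behave like the pure system in $d-2$ dimensions. The prediction is false for the three-dimensional Ising model.\cite{BK} Its derivation treats the field equation as having one solution, whereas the energy of fixed-length spins is not convex. Whether the actual ground state obeys dimensional reduction is thus a separate question, even for large $N$.

M\'ezard and Young found an instability toward replica symmetry breaking in the self-consistent screening approximation, and proposed that the exponents $\eta$ and $\bar\eta$ differ at order $1/N$.\cite{MY} Sakamoto, Mukaida, and Itoi reached the opposite conclusion.\cite{SMI} They added a second-rank random anisotropy and showed that the replica-symmetric saddle point at $N=\infty$ is locally stable. They also computed $\eta=\bar\eta$ at order $1/N$ for the pure random field, and argued that dimensional reduction holds for large $N$.

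Later work has mainly used the functional renormalization group of Fisher and Feldman.\cite{Fi,Fe} It has been carried to two loops near four dimensions,\cite{twoloop} and to other dimensions by nonperturbative truncations.\cite{TTB} At one loop the dimensional-reduction fixed point is stable for $N>2(4+3\sqrt3)$. The operators that break supersymmetry near six dimensions have also been classified.\cite{KRT} These results are formal expansions or approximations.

The rigorous results concern other situations. Klein, Landau, and Perez proved the reduction of the supersymmetric integral.\cite{KLP} Albeverio, De Vecchi, and Gubinelli proved it for the field equation with a convex potential.\cite{ADG} For a class of nonconvex potentials they constructed a weak solution that obeys it, without identifying that solution with the ground state. Brydges and Imbrie proved it for branched polymers.\cite{BI} For spherical spins with random potentials, the free energy\cite{BAK} and the trivialization of the single-site landscape\cite{triv} are known at leading order in $N$.

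In this paper we prove dimensional reduction for the ground state of the model of Ref.~\onlinecite{SMI}, with two directions made continuous. Local stability at $N=\infty$ is replaced by global stability at finite $N$. Agreement at first order in $1/N$ is replaced by an error smaller than every power of $1/N$, for any strength of the anisotropy. To our knowledge, no earlier proof covers the ground state of a fixed-length spin model. The size of the system is limited by a power of $N$; we return to this restriction at the end.

Section~\ref{model} defines the model and states the result. In Sec.~\ref{ground} we construct the ground state from the saddle point. In Sec.~\ref{ward} we derive a Ward identity, and from it the Schwinger-Dyson equation of the pure model. Section~\ref{disc} discusses the consequences. Four technical steps are given in the appendices.

\section{Random field O($N$) spin model and dimensional reduction}
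\label{model}

\subsection{Hamiltonian and main result}

Let $d\ge3$, let $\Lambda$ be the periodic hypercubic lattice of side $L\ge3$ in $d-2$ dimensions, and put $V=L^{d-2}$. Let $\mathbb T$ be the two-dimensional torus of side $\ell$. A configuration is a field of unit vectors $S_j(x)\in\mathbb R^N$, with $x\in\mathbb T$ and $j\in\Lambda$. Writing $(u,v)=\sum_j\int d^2x\,u_j\cdot v_j$, we take
\begin{equation}
H(S)=\tfrac12(S,KS)-(h,\rho S)-\tfrac12(\rho S,W\rho S),\qquad K=-\nabla^2-\widehat\Delta .
\end{equation}
Here $\nabla$ acts on $x$, and $\widehat\Delta$ is the lattice Laplacian. The vector $h$ and the symmetric matrix $W$ are independent centered Gaussian white noises:
\begin{align}
\E\,h_i^\alpha(x)h_j^{\alpha'}(y)&=\frac{\Delta}{N}\,\delta^{\alpha\alpha'}\delta_{ij}\delta(x-y),\\
\E\,W_i^{\alpha_1\alpha_2}(x)W_j^{\alpha_3\alpha_4}(y)&=\frac{2g}{N}\,(\delta^{\alpha_1\alpha_3}\delta^{\alpha_2\alpha_4}+\delta^{\alpha_1\alpha_4}\delta^{\alpha_2\alpha_3})\delta_{ij}\delta(x-y).
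\end{align}
This corresponds to the disorder correlator $R(z)=\Delta z+gz^2$ with the large $N$ scaling of Ref.~\onlinecite{SMI}. The operator $\rho$ is an ultraviolet cutoff. It multiplies the Fourier mode $k$ of $\mathbb T$ by $\rho_k=\max(1-\eps|k|,0)$. A ground state is a minimizer of $H$. If there are several, we make any measurable choice.

The pure model has unit spins $s=(s_j)_{j\in\Lambda}$. Its Gibbs average $\langle\cdot\rangle_\beta$ has weight $e^{-N\beta H_0}$, where
\begin{equation}
H_0(s)=\frac12\sum_{\langle i,j\rangle}|s_i-s_j|^2,\qquad \beta=\frac{4\pi}{\Delta+2g}.
\end{equation}
For a $C^1$ function $F(s)$ we put $\|F\|=\sup|F|+\sup|\grad F|$. The susceptibility of the ground state is defined by shifting $h_j^1(x)\to h_j^1(x)+t$ on one layer $j$:
\begin{equation}
\chi_{ij}=\frac{d}{dt}\,\E\Big[\ell^{-2}\int S_i^1(x)\,d^2x\Big]_{t=0}.
\end{equation}
The derivative is outside the average, so jumps of the ground state (avalanches) contribute to it. Finally, $\|u\|_\sigma$ is the Sobolev norm with weight $\langle k\rangle^{\sigma}=(1+k^2)^{\sigma/2}$, square-summed over $j$ and over components.

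\begin{theorem}
There is an absolute constant $\kappa_0>0$ with the following property. Fix $d\ge3$, $\Delta>0$, $g\ge0$, and $0<\kappa\le\kappa_0$, and put
\begin{equation}
n=N^\kappa,\qquad \ell=n^3,\qquad \eps=e^{-n}.
\end{equation}
For all sufficiently large $N$ and all $L$ with $V\le n$:

(i) With probability at least $1-e^{-\sqrt N/2}$, the ground state $S$ is unique and continuous, and every configuration $S'$ of finite energy satisfies $H(S')-H(S)\ge cn^{-3}\|S'-S\|_1^2$, with $c=c(d,\Delta,g)>0$.

(ii) The slice $S(0)=(S_j(0))_{j\in\Lambda}$ satisfies, for every $C^1$ function $F$,
\begin{equation}
\big|\E F(S(0))-\langle F\rangle_\beta\big|\le e^{-n/10}\|F\| .
\end{equation}
On the exceptional event of (i), $S(0)$ may be given any value.

(iii) For all $i,j\in\Lambda$, $\ |\chi_{ij}-\beta\langle s_i\cdot s_j\rangle_\beta|\le e^{-n/10}$.
\end{theorem}

The lengths $\ell$ and $\eps$ are regulators, and the pure model depends on neither.

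\subsection{Conventions}

Constants $C,c>0$ depend only on $d,\Delta,g$, and are absolute when they appear in exponents. The symbol $P$ stands for a bound $Cn^C$, which may change from line to line. It is used finitely many times, and we choose $\kappa_0$ so small that each $PN^{-1/4}$ below is much less than each $1/P$. The volume $\ell^2V$ is at most $P$.

Put $\delta=1/n$. A field containing only modes $|k|<2/\eps$ satisfies $\|u\|_{\sigma+\delta}\le3\|u\|_\sigma$. We have $\|u\|_\infty\le P\|u\|_{1+\delta}$. Appendix~\ref{prod} shows that
\begin{equation}
\Big|\sum_j\int u_1u_2u_3\Big|\le P\prod_{i=1}^3\|u_i\|_{\sigma_i}
\quad\text{if }\sigma_1+\sigma_2+\sigma_3\ge1+\delta\text{ and }\sigma_i+\sigma_{i'}\ge0\ (i\ne i'),
\label{tri}
\end{equation}
for $|\sigma_i|\le2$ and any contraction of indices bounded by the product of the Euclidean norms. In particular, $H^{1+\delta}$ is an algebra.

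Only the modes $|k|<2/\eps$ of the disorder enter $H$, and we discard the rest. Then $\omega=(h/\sqrt\Delta,\,W/2\sqrt g)$ is a finite-dimensional Gaussian vector with covariance $1/N$ in the $L^2$ norm. The second entry is omitted if $g=0$. We write $D$ for the gradient in $\omega$, and recall the Poincar\'e inequality $\operatorname{Var}A\le N^{-1}\E|DA|^2$.

For a set $\cA$ of probability at least $1/2$, define a cutoff $\Theta_\cA(\omega)$. It equals $1$ within distance $N^{-1/4}$ of $\cA$, and decreases linearly to $0$ at distance $2N^{-1/4}$. Gaussian isoperimetry\cite{Led} gives
\begin{equation}
\operatorname{Prob}(\Theta_\cA<1)\le e^{-\sqrt N/2}.
\label{iso}
\end{equation}
Terms containing $1-\Theta_\cA$ or $D\Theta_\cA$ will be called cutoff terms. Their other factors always have second moments at most $N^C\eps^{-C}$. By Eq.~(\ref{iso}), cutoff terms are smaller than any power of $\eps$.

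\section{Saddle point and ground state for large $N$}
\label{ground}

\subsection{Saddle-point equation}

For a squared mass $m>0$, let
\begin{equation}
a(m)=\frac1{\ell^2V}\sum_{k,p}\frac{\rho_k^2}{k^2-\widehat\Delta_p+m},\qquad b(m)=-a'(m),\qquad \lambda(m)=m+2g\,a(m),
\end{equation}
where $p$ is the lattice momentum. The zero-temperature saddle-point equation of Ref.~\onlinecite{SMI} is
\begin{equation}
(\Delta+2g)\,b(m_*)=1 .
\end{equation}
It has one solution, since $b$ decreases from $\infty$ to $0$. The terms with $p=0$ and $k^2\le m$ give $b(m)\ge c/(Vm)$ for $m\le1$, while $b(m)\le C/m$ for $m\ge1$. Hence
\begin{equation}
c/n\le m_*\le C,\qquad a(m)\le Cn\quad(m\ge m_*/2).
\end{equation}
The function $\lambda$ is convex, and
\begin{equation}
\lambda'(m_*)=1-2g\,b(m_*)=\theta\equiv\frac{\Delta}{\Delta+2g}>0 .
\end{equation}
Up to a factor, $\theta$ is the replicon eigenvalue of Ref.~\onlinecite{SMI}.

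\subsection{Stability of the saddle point}

We introduce the random operator and the trial field
\begin{equation}
\cL=K+\lambda(m_*)-\rho W\rho,\qquad S^0=G\rho h,\qquad G=\cL^{-1}.
\end{equation}
The next two lemmas are proved in Appendices~\ref{spec} and \ref{norm}.

\begin{lemma}\label{gap}
Let $\gamma=cn^{-3}$ with a suitable $c$. With probability at least $9/10$,
\begin{equation}
4\gamma\|u\|_1^2\le(u,\cL u)\le Cn\|u\|_1^2\qquad\text{for all }u.
\label{coer}
\end{equation}
\end{lemma}

Call this event $\cA_1$. By Eq.~(\ref{tri}), within distance $2N^{-1/4}$ of $\cA_1$ the same inequality holds with $3\gamma$. The operator $\cL$ preserves the modes $|k|<1/\eps$, and equals $K+\lambda(m_*)$ on the other modes. Therefore $G$ has norm at most $P$ both from $H^{-1}$ to $H^1$ and from $H^{-1+\delta}$ to $H^{1+\delta}$. The field $S^0$ contains only modes $|k|<1/\eps$.

\begin{lemma}\label{trial}
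There is a closed set $\cA\subset\cA_1$ of probability at least $1/2$, invariant under translations and O($N$), on which
\begin{equation}
\|S^0\|_{1+\delta}\le P,\qquad \big\||S^0|^2-1\big\|_{1+\delta}\le PN^{-1/2},\qquad \|W\|_{-1+\delta}\le P\sqrt N,
\end{equation}
and the matrix $(S^0_i(x)\cdot S^0_j(x))_{i,j}$ is at least $1/P$ for every $x$.
\end{lemma}

From now on $\Theta=\Theta_\cA$, and $\omega$ lies in the support of $\Theta$. Moving $\omega$ by $2N^{-1/4}$ changes $S^0$ by at most $PN^{-1/4}$ in $H^{1+\delta}$, by the resolvent identity. So Lemma~\ref{trial} remains valid there, with $N^{-1/2}$ replaced by $N^{-1/4}$.

\subsection{Ground state at finite $N$}

We look for a scalar Lagrange multiplier $\mu_j(x)$ in $H^{-1+\delta}$ such that
\begin{equation}
\Psi(\mu)\equiv\big|(\cL+\mu)^{-1}\rho h\big|^2-1=0 .
\end{equation}
By Eq.~(\ref{tri}), $\Psi$ is an analytic map from a ball of radius $1/P$ into $H^{1+\delta}$, with second derivative bounded by $P$. Moreover $\|\Psi(0)\|_{1+\delta}\le PN^{-1/4}$ and $\Psi'(0)=-2B$, where
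\begin{equation}
B\mu=S^0\cdot G(\mu S^0).
\end{equation}

We first invert $B$. Since $\mu=(\mu S^0)\cdot S^0/|S^0|^2$, and $S^0/|S^0|^2$ has $H^{1+\delta}$ norm at most $P$,
\begin{equation}
(\mu,B\mu)\ge\frac{\|\mu S^0\|_{-1}^2}{Cn}\ge\frac{\|\mu\|_{-1}^2}{P}.
\end{equation}
Thus $B^{-1}:H^1\to H^{-1}$ has norm at most $P$. Next let $f=B\mu$ belong to $H^2$. Put $v=G(\mu S^0)$, so that $f=S^0\cdot v$ and $\|v\|_1\le P\|f\|_1$. Taking the scalar product of $\cL v=\mu S^0$ with $S^0$ gives
\begin{equation}
\mu|S^0|^2=-\nabla^2f+\nabla^2S^0\cdot v+2\nabla S^0\cdot\nabla v+S^0\cdot[\lambda(m_*)-\widehat\Delta-\rho W\rho]v .
\end{equation}
Each derivative of $S^0$ costs at most $1/\eps$, and $\|\rho W\rho v\|_0\le P\eps^{-1}\|v\|_1$. Hence $\|\mu\|_0\le P\eps^{-2}\|f\|_2$. Interpolating between the two bounds, and using $\eps^{-2\delta}=e^2$, we find that $B^{-1}:H^{1+\delta}\to H^{-1+\delta}$ has norm at most $P$.

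The map $\mu\mapsto\mu+\frac12B^{-1}\Psi(\mu)$ is therefore a contraction of a ball of radius $PN^{-1/4}$. Its fixed point depends smoothly on $\omega$, by the implicit function theorem. With $\cL_\mu=\cL+\mu$ and $S=\cL_\mu^{-1}\rho h$, we have
\begin{equation}
|S|=1,\qquad \|S-S^0\|_{1+\delta}\le PN^{-1/4},\qquad (u,\cL_\mu u)\ge2\gamma\|u\|_1^2 .
\label{gs}
\end{equation}
The last inequality is Eq.~(\ref{tri}) with exponents $(-1+\delta,1,1)$.

On unit fields, $H(S')$ differs from $\frac12(S',\cL_\mu S')-(\rho h,S')$ by a constant. Completing the square gives
\begin{equation}
H(S')-H(S)=\tfrac12\big(S'-S,\cL_\mu(S'-S)\big)\ge\gamma\|S'-S\|_1^2 .
\end{equation}
Together with Eq.~(\ref{iso}), this proves part (i).

\section{Ward identity and reduction to the pure model}
\label{ward}

We denote the slice average by
\[
\overline F=\E[\Theta F(S(0))]/\E\Theta .
\]
It is O($N$) invariant, and by stationarity the point $0$ may be replaced by any $x$. In this section $\|F\|\le1$, and $O$ is a polynomial in $s$ with $\|O\|\le C$. We write $A\approx A'$ if $|A-A'|\le N^C\eps^{1/4}$.

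\subsection{Linear response}

Let $\mathcal T=\{u\in H^1:u_j(x)\cdot S_j(x)=0\}$. For $f\in H^{-1}$, define $\cG f\in\mathcal T$ by
\[
(v,\cL_\mu\cG f)=(v,f)\qquad\text{for all }v\in\mathcal T .
\]
The operator $\cG$ is symmetric and annihilates sources parallel to $S$. By Eq.~(\ref{gs}), $\|\cG f\|_1\le P\|f\|_{-1}$. Differentiating $\cL_\mu S=\rho h$ and $|S|=1$ with respect to the disorder gives
\begin{equation}
\dot S=\cG\rho(\dot h+\dot W\rho S).
\label{resp}
\end{equation}

Let $\varphi$ be a smooth probability density on the unit disk, rescaled to radius $\eps$. We smear the observable and its gradient:
\begin{equation}
F_x=\int\varphi(y-x)F(S(y))\,d^2y,\qquad f_x(y)=\varphi(y-x)\grad F(S(y)).
\end{equation}
Define $O_x$ and $o_x$ from $O$ in the same way. Since $\|\varphi\|_{-1}\le C\sqrt n$, we have $\int\varphi|v|\le P\|v\|_1$. The response fields
\[
u=\cG f_0,\qquad v=\cG o_x
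\]
thus have $H^1$ norm at most $P$. By Eq.~(\ref{resp}),
\begin{equation}
DF_0=\Phi(\rho S,\rho u),\qquad DO_x=\Phi(\rho S,\rho v),\qquad
\Phi(S,u)\equiv\big(\sqrt\Delta\,u,\ \sqrt g\,(uS^T+Su^T)\big).
\end{equation}
We have $\|(1-\rho)u\|_{\sigma-1/2}\le\eps^{1/2}\|u\|_\sigma$. Equation~(\ref{tri}), with exponents $(\frac12,1+\delta,-\frac12)$ and $(1,\frac12+\delta,-\frac12)$, then gives
\begin{equation}
\|DF_0-\Phi(S,u)\|_{1/2}+\|DO_x-\Phi(S,v)\|_{1/2}\le P\eps^{1/2}.
\label{norho}
\end{equation}

We also need two facts about the cutoff and the anisotropy. If a function $X$ on $\mathbb T$ and its derivatives up to order four are bounded by $\Xi$, then
\begin{equation}
\|[\rho,X]u\|_1\le P\eps\,\Xi\|u\|_1,\qquad |(u_1,Wu_2)|\le P\sqrt N\|u_1\|_1\|u_2\|_1 .
\label{comm}
\end{equation}
The first bound is shown in Appendix~\ref{prod}. The second follows from Lemma~\ref{trial} and Eq.~(\ref{tri}).

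The response is localized, as we see by Agmon's weighted estimate.\cite{Ag} Choose a smooth $\psi$, with $0\le\psi\le n/4$, that vanishes for $|y|\le1$ and equals $n/4$ for $|y|\ge\ell/16$. We may take $|\nabla\psi|\le Cn/\ell$ and its derivatives up to order four bounded by $C$. Put $w=e^\psi$. Then $w^2u\in\mathcal T$, and $w$ commutes with $\mu$, $W$, and $\widehat\Delta$. By Eq.~(\ref{comm}),
\begin{equation}
(wu,\cL_\mu wu)=(u,f_0)+\big\||\nabla\psi|\,wu\big\|_0^2+{\rm O}(P\sqrt N\eps^{1/2}).
\end{equation}
Here $|\nabla\psi|^2\le Cn^{-4}\ll\gamma$, so Eq.~(\ref{gs}) gives $\|wu\|_1\le P$. Consequently
\begin{equation}
\|u\|_{H^1(|y|\ge\ell/16)}\le P\eps^{1/4},\qquad \|v\|_{H^1(|y-x|\ge\ell/16)}\le P\eps^{1/4}.
\label{decay}
\end{equation}

\subsection{Translation of the disorder}

Put
\[
\Gamma(x)=\E[\Theta F_0O_x],\qquad I(x)=\E[\Theta\,(u,o_x)].
\]
We relate these two functions. The relation is the Ward identity that supersymmetry supplies in the formal theory,\cite{PS,TT} and we obtain it by integration by parts.

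Translating the disorder translates the ground state. Hence $\partial_\tau O_x=(DO_x,\partial_\tau\omega)$ for each direction $\tau=1,2$. We integrate by parts in $\omega$. The second derivative of $O_x$ drops out, because it is symmetric and $\partial_\tau$ is antisymmetric. Apart from a cutoff term,
\begin{equation}
\partial_\tau\Gamma(x)=N^{-1}\E\big[\Theta\,(DO_x,\partial_\tau DF_0)\big].
\end{equation}
The pairing is bounded on $H^{1/2}\times H^{1/2}$, so Eq.~(\ref{norho}) applies. From $|S|=1$ and $u\cdot S=v\cdot S=0$ we get
\begin{equation}
\operatorname{tr}\big[(vS^T+Sv^T)\,\partial_\tau(uS^T+Su^T)\big]=2\,v\cdot\partial_\tau u .
\label{metric}
\end{equation}
The anisotropy thus enters only through $\Delta+2g$:
\begin{equation}
\partial_\tau\Gamma(x)\approx\frac{\Delta+2g}{N}\,\E[\Theta\,(v,\partial_\tau u)].
\label{w1}
\end{equation}

Let $X$ be a smooth function on $\mathbb T$ that equals $y_\tau$ for $|y|\le\ell/4$, with $X$ and its derivatives up to order four bounded by $C\ell$. Let $|x|\le\ell/8$. Both $Xu$ and $Xv$ lie in $\mathcal T$, so
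\begin{equation}
(Xv,\cL_\mu u)-(Xu,\cL_\mu v)=(Xv,f_0)-(Xu,o_x)\approx-x_\tau(u,o_x).
\end{equation}
The last step holds because the sources have radius $\eps$. On the left, $\mu$ and $\widehat\Delta$ cancel exactly, and the $W$ terms cancel up to a negligible error by Eq.~(\ref{comm}). What remains is
\[
\sum_j\int\nabla X\cdot(v\cdot\nabla u-u\cdot\nabla v)\approx2(v,\partial_\tau u),
\]
by Eq.~(\ref{decay}). Substitution into Eq.~(\ref{w1}) gives
\begin{equation}
\partial_\tau\Gamma(x)\approx-\frac{\Delta+2g}{2N}\,x_\tau I(x),\qquad |x|\le\ell/8 .
\label{w2}
\end{equation}

We integrate Eq.~(\ref{w2}) along rays from $0$ to the circle $|x|=\ell/8$, and then over the angle. Three observations evaluate the result.

First, $I(x)\approx0$ outside the circle, by the bound on $wu$. Also $\int o_x\,d^2x=\grad O(S)$.

Second, stationarity gives $\E[\Theta|S(y)-S(0)|^2]\le|y|^2\ell^{-2}\E[\Theta\|\nabla S\|_0^2]\le P|y|^2$. Hence $\Gamma(0)\approx\overline{FO}$.

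Third, $\Gamma(x)\approx\overline F\,\overline O$ on the circle. To see this, use the Gaussian covariance formula
\[
\operatorname{Cov}(A,A')=N^{-1}\int_0^1\E\big(DA(\omega),DA'(t\omega+\sqrt{1-t^2}\,\omega')\big)\,dt,
\]
where $\omega'$ is an independent copy, with $A=\Theta F_0$ and $A'=\Theta O_x$. By Eqs.~(\ref{norho}) and (\ref{decay}), the two gradients are supported in disjoint disks, up to cutoff terms and errors $P\eps^{1/4}$ in $L^2$.

We conclude that
\begin{equation}
\E\big[\Theta\,(f_0,\cG\grad O(S))\big]\approx N\beta\,\big(\overline{FO}-\overline F\,\overline O\big),\qquad\beta=\frac{4\pi}{\Delta+2g}.
\label{fdt}
\end{equation}
The response of the ground state therefore satisfies the fluctuation-response relation of a system at inverse temperature $N\beta$.

\subsection{Rotation of the disorder}

Let $A$ be one of the standard antisymmetric generators of O($N$), acting on a single layer $j$. Define the vector field $Z(s)=As$, and take $O=Z\cdot\grad H_0$. The Euclidean gradient of $O$ is $[-\widehat\Delta,A]s$. Also $\overline O=0$, by O($N$) invariance.

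Rotate the disorder on that layer, so that $\dot h=Ah$ and $\dot W=[A,W]$. Applying $A$ to $\cL_\mu S=\rho h$ gives
\[
\cL_\mu AS=\rho(\dot h+\dot W\rho S)+[-\widehat\Delta,A]S .
\]
Since $AS\in\mathcal T$, Eq.~(\ref{resp}) becomes $\dot S=Z(S)-\cG\grad O(S)$. The rotation preserves the law of $\omega$, so the derivative of $\E[\Theta F_0]$ vanishes. Dropping a cutoff term, and using stationarity and Eq.~(\ref{fdt}), we find
\begin{equation}
\overline{Z\cdot\grad F}\approx N\beta\;\overline{F\,Z\cdot\grad H_0}.
\label{sd}
\end{equation}
This is the Schwinger-Dyson equation of the pure model. Appendix~\ref{gibbs} shows that it forces
\begin{equation}
|\overline F-\langle F\rangle_\beta|\le N^C\eps^{1/8}.
\label{close}
\end{equation}
With Eq.~(\ref{iso}), this proves part (ii).

\subsection{Susceptibility}

Let $M_i=\ell^{-2}\int S_i^1\,d^2x$. Shifting the Gaussian density gives
\[
\chi_{ij}=\frac N\Delta\,\E\Big[M_i\int h_j^1\,d^2x\Big],
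\]
whether or not the ground state jumps. Because $|M_i|\le1$, we may insert $\Theta$ at the cost of a cutoff term, and then integrate by parts. Take $F=s_i^1$ and $O=s_j^1$, which have zero averages. Stationarity and Eqs.~(\ref{resp}) and (\ref{fdt}) give
\begin{equation}
\chi_{ij}\approx\E\big[\Theta\,(f_0,\cG\grad O(S))\big]\approx N\beta\,\overline{s_i^1s_j^1}=\beta\,\overline{s_i\cdot s_j}.
\end{equation}
Equation~(\ref{close}) now proves part (iii), and the theorem.

\section{Discussion and summary}
\label{disc}

We have shown that the ground state with a random field and a second-rank random anisotropy reduces to the pure model, with an error $\exp(-N^\kappa/10)$.

For fixed $L$, the correlation functions of the pure model have an asymptotic expansion in $1/N$. This is Laplace's method applied to Eq.~(\ref{U}). By the theorem, the disconnected correlation $\E[S_i(0)\cdot S_j(0)]$ and the rescaled susceptibility $\chi_{ij}/\beta$ both have exactly the expansion of $\langle s_i\cdot s_j\rangle_\beta$. The same holds for the higher correlations on the slice. In particular, every coefficient depends on the disorder only through $\Delta+2g$. This is the combination $R'(1)$ expected from perturbation theory.\cite{Fi}

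In the $1/N$ expansion, the critical point and the exponents are read off from these coefficients as $L\to\infty$. With that customary definition,
\begin{equation}
\Delta_c+2g=4\pi T_c^{\rm pure}(d-2),\qquad \eta=\bar\eta=\eta_{\rm pure}(d-2),\qquad \nu=\nu_{\rm pure}(d-2)
\end{equation}
hold to all orders. At $N=\infty$ the first relation is the zero-temperature boundary $(\Delta+2g)b_0=1$ of Ref.~\onlinecite{SMI}, for the present Laplacian. For $d=5$ the known three-dimensional series\cite{MZ} give $\eta=\bar\eta=8/(3\pi^2N)+\cdots$ and $\nu=1-32/(3\pi^2N)+\cdots$.

The theorem also bears on the proposal of M\'ezard and Young. A difference between $\eta$ and $\bar\eta$ at order $1/N$ would ordinarily appear as a logarithm of relative size $1/N$ between the two correlation functions. In the present model there is no such difference at any order, even at the critical point and with $L$ growing as a power of $N$.

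Finally, we state what has not been proved. The theorem does not cover $L\to\infty$ at fixed $N$, so it does not establish the exponents at a fixed finite $N$. The nonanalytic effects found by the functional renormalization group may appear beyond the scales treated here. We have worked at zero temperature, with regulators that depend on $N$, and have not optimized $\kappa_0$. The condition $\Delta>0$ is used through the replicon eigenvalue $\theta$. For anisotropy of higher rank, the main missing step is a replacement for Sec.~\ref{ground}, where we used that the energy is quadratic in $S$.

\appendix

\section{Products of fields}
\label{prod}

Write the left side of Eq.~(\ref{tri}) as a sum over $k_1+k_2+k_3=0$. Consider the region $|k_1|\le|k_2|\le|k_3|$; the others are alike. There $|k_3|\le2|k_2|$, and $\sigma_2+\sigma_3\ge0$ implies
\[
\prod_i\langle k_i\rangle^{-\sigma_i}\le C\langle k_1\rangle^{-\sigma_1-\sigma_2-\sigma_3}\le C\langle k_1\rangle^{-1-\delta}.
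\]
Apply the Cauchy-Schwarz inequality first in $k_2$ and then in $k_1$. Equation~(\ref{tri}) follows from $\ell^{-2}\sum_k\langle k\rangle^{-2-2\delta}\le Cn$. The same sum gives the bound on $\|u\|_\infty$.

The commutator $[\rho,X]$ has Fourier kernel $(\rho_k-\rho_{k'})\hat X(k-k')$. We have $|\rho_k-\rho_{k'}|\le\eps|k-k'|$ and $\langle k\rangle\le2\langle k'\rangle\langle k-k'\rangle$. Young's inequality bounds its norm on $H^1$ by
\[
C\eps\ell^{-2}\sum_k\langle k\rangle^2|\hat X(k)|\le C\eps\|X\|_4\le P\eps\,\Xi .
\]

\section{Proof of Lemma~\ref{gap}}
\label{spec}

We use a theorem of Bandeira, Boedihardjo, and van Handel.\cite{BBH} Let $A_0,A_1,\dots$ be self-adjoint matrices of dimension $\mathcal D\ge2$, and let $Y=\sum_{i\ge1}\xi_iA_i$ with independent standard Gaussian $\xi_i$. Put
\[
\varsigma^2=\|\E Y^2\|,\qquad \upsilon^2=\sup_{\operatorname{Tr}|M|^2\le1}\E|\operatorname{Tr}YM|^2 .
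\]
With probability at least $1-e^{-t^2}$, the spectrum of $A_0+Y$ lies within distance
\begin{equation}
C\big[(\upsilon\varsigma)^{1/2}(\ln\mathcal D)^{3/4}+\upsilon t\big]
\label{bbh}
\end{equation}
of the spectrum of $A_0\otimes1+\sum_iA_i\otimes(l_i+l_i^*)$. Here the $l_i$ are free creation operators, with $l_i^*l_j=\delta_{ij}$.

For $T=\sum_iA_i\otimes l_i$ and $\zeta>0$, we have $T+T^*\le\zeta+T^*T/\zeta$ and $T^*T=\E Y^2\otimes1$. This is the easy half of Lehner's formula.\cite{Leh} Choosing $A_0=-\E Y^2/\zeta$, we see that $Y-\E Y^2/\zeta$ is at most $\zeta$ plus the quantity (\ref{bbh}).

Put $m_0=(1-\theta/4)m_*$. Then $2g\,b(m_0)\le(1-\theta)/(1-\theta/4)^2\le1-\theta/2$. By convexity of $\lambda$,
\begin{equation}
\lambda(m_*)-\lambda(m_0)\ge\theta^2m_*/8\ge c/n .
\label{margin}
\end{equation}
Let $K_0=K+m_0$, and take $Y=K_0^{-1/2}\rho W\rho K_0^{-1/2}$ on the modes $|k|<1/\eps$. Then $\ln\mathcal D\le Cn$, and
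\[
\E Y^2=2g(1+1/N)\,a(m_0)\,\rho^2K_0^{-1},\qquad\varsigma\le P .
\]
The variance of $\operatorname{Tr}YM$ is at most $4g/N$ times the squared $L^2$ norm of the diagonal of the kernel $\rho K_0^{-1/2}MK_0^{-1/2}\rho$. By the Cauchy-Schwarz inequality at each momentum transfer, that squared norm is at most $b(m_0)\operatorname{Tr}|M|^2$. Thus $\upsilon^2\le2/N$.

With $t=2$, applied to both $Y$ and $-Y$, we obtain with probability at least $9/10$
\begin{equation}
\pm\rho W\rho\le(\zeta+PN^{-1/4})K_0+\frac{2g(1+1/N)\,a(m_0)}{\zeta}.
\end{equation}
Choose $\zeta=1-c'n^{-2}$. Since $a(m_0)\le Cn$, the upper sign gives
\[
\cL\ge(c'n^{-2}-PN^{-1/4})K_0+\lambda(m_*)-\lambda(m_0)-Cn\,(c'n^{-2}+1/N).
\]
For small $c'$, Eq.~(\ref{margin}) shows that $\cL\ge\frac12c'n^{-2}K_0$. As $m_0\ge c/n$, this is the lower bound in Eq.~(\ref{coer}). The lower sign gives the upper bound.

\section{Proof of Lemma~\ref{trial}}
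\label{norm}

Let $\Theta_1=\Theta_{\cA_1}$. It depends only on $W$, and it is invariant under translations of $\mathbb T\times\Lambda$ and under O($N$). We work on its support, and write $z,z'$ for points of $\mathbb T\times\Lambda$. Kernels are $N\times N$ matrices, with operator norm $\|\cdot\|$ and Frobenius norm $|\cdot|$.

Since $\|\rho\delta_z\|_{-1+\delta}\le P$, the mapping properties of $G$ give
\begin{equation}
\|(G\rho)(z,z')\|+\|(\rho G\rho)(z,z')\|\le P,\qquad
\iint\big(|G\rho|^2+|\nabla_zG\rho|^2\big)\le PNV\sum_k\frac{\rho_k^2}{\langle k\rangle^{2}}\le PN .
\label{ker}
\end{equation}
These bounds persist if $\lambda(m_*)$ is replaced by a complex number $\lambda_1$ with $|\lambda_1-\lambda(m_*)|\le\gamma$.

\subsection{Mean length of the trial field}

Put $\bar G=\E[\Theta_1G]$, which is a scalar Fourier multiplier. Let $t(z)=N^{-1}\operatorname{tr}(\rho G\rho)(z,z)$ and $\bar t=\E[\Theta_1t(z)]$. By Eq.~(\ref{ker}), $|Dt|^2\le P/N$. The Poincar\'e inequality for $\Theta_1t$ then gives $\E[\Theta_1|t-\bar t|^2]\le P/N^2$.

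Integration by parts in $W$ yields, apart from a cutoff term,
\[
\E[\Theta_1\rho W\rho G]=2g\,\E\Big[\Theta_1\,\rho\,\big\{t(z)+N^{-1}(\rho G\rho)(z,z)^T\big\}\,\rho\,G\Big].
\]
The expression in braces acts by multiplication. Replacing it by $\bar t$ changes the right side by an operator of norm at most $P/N$ on $H^{-1}$. Replacing $\rho^2$ by $1$ afterwards costs $P\eps$, since $|\bar G(k,p)|\le P\langle k\rangle^{-2}$. The identity $(K+\lambda_1-\rho W\rho)G=1$ therefore becomes
\begin{equation}
(k^2-\widehat\Delta_p+m)\,\bar G(k,p)=1+{\rm O}(P/N),\qquad m\equiv\lambda_1-2g\bar t .
\label{dyson}
\end{equation}
The error is analytic in $\lambda_1$. By Cauchy's estimate, its derivative at $\lambda_1=\lambda(m_*)$ is also ${\rm O}(P/N)$.

Now set $\lambda_1=\lambda(m_*)$. Since $0<\bar G(0,0)\le P$, Eq.~(\ref{dyson}) gives $m\ge1/P$. Stationarity and cyclicity of the trace give
\[
Q\equiv\E[\Theta_1|S^0(z)|^2]=-\Delta\,\partial\bar t/\partial\lambda_1,\qquad 0\le Q\le P .
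\]
Summing Eq.~(\ref{dyson}) and its derivative over momenta, we get
\begin{equation}
\lambda(m)=\lambda(m_*)+{\rm O}(P/N),\qquad \lambda'(m)\,Q=\Delta\,b(m)+{\rm O}(P/N).
\label{two}
\end{equation}
If $m\ge m_*$, then $\lambda'(m)\ge\theta$. If $m<m_*$, then $b(m)>b(m_*)$, and the second equation gives $\lambda'(m)\ge1/P$. In both cases convexity gives $\lambda'\ge1/P$ between $m$ and $m_*$. The first equation then forces $m=m_*+{\rm O}(P/N)$, and the second gives
\begin{equation}
Q=\Delta\,b(m_*)/\theta+{\rm O}(P/N)=1+{\rm O}(P/N).
\end{equation}

\subsection{Fluctuation of the trial field}

Given $W$, the field $S^0$ is Gaussian with covariance $(\Delta/N)G\rho^2G$. Write $\E_h$ for this conditional average. By Eq.~(\ref{ker}), for any fixed $N\times N$ matrix $M$,
\begin{equation}
\E_h\|S^0\|_1^2\le P,\qquad \E_h|MS^0(z)|^2\le(P/N)|M|^2 .
\label{cond}
\end{equation}
Fourth moments are bounded by constants times the squares of these.

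Let $q_{ij}(x)=S^0_i(x)\cdot S^0_j(x)$. We have $\dot S^0=G\rho(\dot h+\dot W\rho S^0)$. So the gradients of $q_{ij}(x)$ and $\nabla q_{ij}(x)$ with respect to $\omega(z')$ are bounded by $C(1+\|\rho S^0\|_\infty)$ times a sum of terms
\[
|(\rho G)(z',z)\,S^0|,\qquad|(\rho G)(z',z)\,\nabla S^0|,\qquad|\nabla_z(\rho G)(z',z)\,S^0| .
\]
Here $z$ and the argument of $S^0$ are $(x,i)$ or $(x,j)$. We square, integrate over $x$ and $z'$, and average. The first two terms contribute at most $P$, by the operator bound in Eq.~(\ref{ker}). The third contributes at most $(P/N)\,PN$, by Eqs.~(\ref{cond}) and (\ref{ker}). The Poincar\'e inequality thus gives
\begin{equation}
\E\|\Theta_1q_{ij}-Q_{ij}\|_1^2\le P/N,\qquad Q_{ij}\equiv\E[\Theta_1q_{ij}(x)],\qquad Q_{jj}=Q .
\label{var}
\end{equation}

Next we bound the matrix $(Q_{ij})$ from below. Take a unit vector $e\in\mathbb R^\Lambda$, and let $f^\alpha$ be the field, constant in $x$, whose only nonzero component is the $\alpha$th, equal to $e_j/\ell^2$. Stationarity and Jensen's inequality in $x$ give
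\[
\sum_{i,j}e_iQ_{ij}e_j\ge\frac\Delta N\sum_\alpha\E\big[\Theta_1\|\rho Gf^\alpha\|_0^2\big].
\]
Since $\rho f^\alpha=f^\alpha$, we have $\|\rho Gf^\alpha\|_0\ge(f^\alpha,Gf^\alpha)/\|f^\alpha\|_0\ge1/(Cn\ell)$. Hence $(Q_{ij})\ge1/P$.

Finally, $\E\|W\|_{-1}^2\le PN$ by direct calculation. The fields $S^0$, $q_{ij}$, and $W$ contain only modes $|k|<2/\eps$, so the Sobolev index may be raised by $\delta$ in these bounds. Markov's inequality shows that all conditions of Lemma~\ref{trial} hold on a subset of $\cA_1$ of probability at least $1/2$. The conditions are closed and have the stated invariances.

\section{From the Schwinger-Dyson equation to the Gibbs distribution}
\label{gibbs}

Let $Z$ range over the rotation fields $(s_j^{\alpha'}e_\alpha-s_j^\alpha e_{\alpha'})$ on each site $j$, with $\alpha<\alpha'$. They are divergence free, and every tangent field $Y$ on the product of spheres satisfies $Y=\sum_Z(Y\cdot Z)Z$. Equation~(\ref{sd}) therefore implies
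\begin{equation}
\big|\overline{\operatorname{div}Y-N\beta\,Y\cdot\grad H_0}\big|\le N^C\eps^{1/4}\|Y\|_{C^1}.
\label{sd2}
\end{equation}

Consider the Gram matrix $q_{ij}=s_i\cdot s_j$, with its entries $i<j$ as coordinates. In the pure model it has density $e^{-U}$ on the convex set of positive definite matrices with unit diagonal, where
\begin{equation}
U(q)=-\frac{N-V-1}{2}\ln\det q+N\beta\sum_{\langle i,j\rangle}(1-q_{ij})+\text{const}.
\label{U}
\end{equation}
As $q\le V$, the Hessian of $U$ is at least $(N-V-1)/V^2\ge1$. By Caffarelli's contraction theorem,\cite{Caf} such a density is the image of a standard Gaussian under a $1$-Lipschitz map. The Gaussian $L^1$ Poincar\'e inequality\cite{Pis} then gives
\begin{equation}
\big\langle|\phi-\langle\phi\rangle_\beta|\big\rangle_\beta\le\sqrt{\pi/2}\;\big\langle|\nabla_q\phi|\big\rangle_\beta
\label{cheeger}
\end{equation}
for smooth functions $\phi(q)$.

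Under the slice average, $q\ge3q_0$ for some $q_0=1/P$, by Lemma~\ref{trial} and Eq.~(\ref{gs}). Let $y(q)$ be a smooth vector field supported in $q\ge q_0$, regarded as a symmetric matrix with zero diagonal. Viewing $s$ as a $V\times N$ matrix, put $Y=\frac12yq^{-1}s$. This field is tangent to the spheres, and it moves $q$ with velocity $y$. We have
\[
\operatorname{div}Y-N\beta\,Y\cdot\grad H_0=\operatorname{div}_qy-y\cdot\nabla_qU .
\]
Indeed, both sides are functions of $q$, and both give $-\langle y\cdot\nabla_q\phi\rangle_\beta$ when averaged against any test function $\phi(q)$. Thus Eq.~(\ref{sd2}) yields
\begin{equation}
\big|\overline{\operatorname{div}_qy-y\cdot\nabla_qU}\big|\le N^C\eps^{1/4}\|y\|_{C^1}.
\label{sd3}
\end{equation}

Convolve the slice distribution of $q$ with a smooth even product kernel of width $r=\eps^{1/8}$ in each coordinate. The result is a smooth density $\varrho$ supported in $q\ge2q_0$. Let $y_0$ be a measurable vector field on that set with $|y_0|\le1$, and let $y$ be its convolution with the same kernel. Then $\|y\|_{C^1}\le N^C/r$, and the Hessian of $U$ is at most $N^C$ on $q\ge q_0$. Hence
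\[
\int y_0\cdot(\nabla_q\varrho+\varrho\nabla_qU)\,dq=-\overline{\operatorname{div}_qy-y\cdot\nabla_qU}+{\rm O}(N^Cr).
\]
By Eq.~(\ref{sd3}), the $L^1$ norm of $\nabla_q\varrho+\varrho\nabla_qU$ is at most $N^C\eps^{1/8}$. Equation~(\ref{cheeger}) with $\phi=\varrho e^{U}$ gives
\[
\int|\varrho-e^{-U}|\,dq\le N^C\eps^{1/8}.
\]

Both distributions of $s$ are O($N$) invariant, so $F$ may be replaced by its average over the orbit of $s=(q^{1/2},0)$. This average is a function of $q$ bounded by $1$. On $q\ge q_0$ it has Lipschitz constant at most $P$, as does $q^{1/2}$. Removing the convolution therefore costs at most $Pr$, which proves Eq.~(\ref{close}).

\end{document}
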